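\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\E{{\mathbb E}}
\def\cH{{\cal H}}
\def\cF{{\cal F}}
\def\Var{{\rm Var}}
\def\Cov{{\rm Cov}}
\def\ep{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill \rule{0.5em}{0.5em}\medskip}

\begin{document}

\title{A necessary and sufficient condition in the central limit theorem for additive functionals of the fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We show that, for every Hurst index $H<\frac1d$, the additive functional of the $d$-dimensional fractional Brownian motion associated with $f$ satisfies the central limit theorem if and only if $\int|\widehat f(\xi)|^2|\xi|^{-1/H}d\xi$ is finite. Here $f$ may be any integrable function or, more generally, any distribution in the Sobolev space of order $-\frac1{2H}$. The proof identifies all the limits in law that arise from bounded sequences in this space.
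\end{abstract}

\section{Introduction}

Consider a fractional Brownian motion (fBm) $B=\{B(t),t\ge0\}$ in $\R^d$ whose Hurst index satisfies $Hd<1$. It has a local time $L_t(x)$ which is continuous in $(t,x)$ (see \cite{GH}). By self-similarity, for $f\in L^1(\R^d)$ the processes $n^{Hd-1}\int_0^{nt}f(B(s))\,ds$ converge in law to $L_t(0)\int f(x)\,dx$. When this limit vanishes, one looks instead at
\[
F_n(t)=n^{\frac{Hd-1}{2}}A_{nt}(f),\qquad\text{where}\quad A_t(f)=\int_0^tf(B(s))\,ds .
\]
The aim of this paper is to decide exactly for which $f$ the processes $F_n$ converge.

Some notation is needed first. Put
\[
\nu=\frac1{2H},\qquad \beta=\nu-\frac d2=\frac{1-Hd}{2H}>0,\qquad \jb{\xi}=(1+|\xi|^2)^{1/2},
\]
and $\widehat f(\xi)=\int e^{-i\xi\cdot x}f(x)\,dx$. Let $J=(1-\Delta)^{-\nu/2}$, and let $\cH$ be the Hilbert space of real tempered distributions $f$ with
\[
\|f\|^2:=\|Jf\|_{L^2}^2=\frac1{(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2\jb\xi^{-2\nu}d\xi<\infty .
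\]
Since $2\nu>d$, this space contains $L^1(\R^d)$, $L^2(\R^d)$ and all finite measures. We shall see in Section 3 that the process $A(f)$ is defined, by continuity, for every $f\in\cH$, and that $A_t(\mu)=\int L_t(x)\,\mu(dx)$ for a finite measure $\mu$. The \emph{energy} of $f\in\cH$ is
\[
\sigma^2(f)=\frac{C_H}{(2\pi)^d}\int_{\R^d}|\widehat f(\xi)|^2|\xi|^{-\frac1H}d\xi\in[0,\infty],
\]
where $C_H=2\int_0^\infty e^{-y^{2H}/2}dy=2^{1+\nu}\Gamma(1+\nu)$. The letter $W$ always stands for a real standard Brownian motion independent of $B$. Our main result is the following.

\begin{theorem}\label{th1}
Suppose $0<H<\frac1d$ and $f\in\cH$. The following statements are equivalent:
\begin{itemize}
\item[(i)] $\sigma(f)<\infty$;
\item[(ii)] the sequence of random variables $F_n(1)$, $n\ge1$, is tight;
\item[(iii)] the processes $F_n$ converge in law in $C([0,\infty))$.
\end{itemize}
When they hold,
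\[
\Big(\big(n^{-H}B(nt),\,F_n(t)\big),\ t\ge0\Big)\ \overset{\mathcal L}{\longrightarrow}\ \Big(\big(B(t),\,\sigma(f)\,W(L_t(0))\big),\ t\ge0\Big),
\]
and all moments of the finite dimensional distributions converge.
\end{theorem}

For the standard Brownian motion the central limit theorem is classical; see Papanicolaou, Stroock and Varadhan \cite{PSV}. Hu, Nualart and Xu \cite{HNX} obtained it for $H>\frac1{d+1}$, and Nualart and Xu \cite{NX} for $H>\frac1{d+2}$, assuming that $f$ is integrable, $\int f=0$ and $\int|f(x)||x|^{2\beta}dx<\infty$. For $d=1$, Jaramillo, Nourdin, Nualart and Peccati \cite{JNNP} removed the condition $\int f=0$ by subtracting a multiple of the local time, and treated $H\le\frac13$ as well. The closest results are those of Hong, Liu and Xu \cite{HLX} and of Hong \cite{Ho}. In \cite{HLX} the theorem is proved for $f\in L^2$ with $\int|f(x)||x|^\gamma dx<\infty$ for some $\gamma\in(\beta,2]$, and with $\int xf(x)\,dx=0$ if $\gamma>1$. This requires $H>\frac1{d+4}$. In \cite{Ho} smaller values of $H$ are reached, for derivatives of Schwartz functions with suitable vanishing moments. These two papers also cover other Gaussian processes, which we do not consider.

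All of these hypotheses are sufficient conditions that imply (i). Theorem \ref{th1} requires no moment, integrability or smoothness condition beyond the finiteness of the limiting variance, and it shows that this last condition cannot be weakened. It applies, for instance, to every $f\in L^2$ whose Fourier transform vanishes near the origin, and to the finite differences of $\delta_0$ of order larger than $\beta$. Condition (i) is the analogue of the Kipnis--Varadhan condition \cite{KV} for reversible Markov processes.

Both directions of Theorem \ref{th1} come from a result on arbitrary sequences in $\cH$. Recall that $X_n\to X$ \emph{stably} if $\E[G\,\Phi(X_n)]\to\E[G\,\Phi(X)]$ for every bounded continuous $\Phi$ and every bounded random variable $G$ on the probability space of $B$. The limit $X$ is defined on a product extension of that space, which carries $W$.

\begin{theorem}\label{th2}
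Suppose that $f_n\to f$ weakly in $\cH$ and that the measures $|J(f_n-f)(x)|^2dx$ converge vaguely to a measure $\mu$. Then, stably in $C([0,\infty))$,
\[
\big(A_t(f_n),\ t\ge0\big)\ \longrightarrow\ \Big(A_t(f)+\sqrt{C_H}\;W\big(A_t(\mu)\big),\ t\ge0\Big).
\]
\end{theorem}

The measure $\mu$ is finite, and every bounded sequence in $\cH$ has a subsequence satisfying these hypotheses. Thus the independent noise in the limit is governed by the lack of compactness of $(f_n)$; $\mu$ is a defect measure, of the kind used in analysis (see \cite{Ge}).

Theorem \ref{th2} also yields limit laws when the energy is infinite. For $R\ge1$ let $S_Rf(x)=R^{\beta+d}f(Rx)$. By self-similarity, $F_n$ has the same law as $A(S_Rf)$ with $R=n^H$.

\begin{theorem}\label{th3}
Let $f\in\cH$ satisfy
\[
\widehat f(\xi)=|\xi|^\theta\,\ell(1/|\xi|)\,\big(\psi(\xi/|\xi|)+o(1)\big)\qquad\text{as }\xi\to0,
\]
where $\psi$ is continuous on the unit sphere $S^{d-1}$, and $\ell$ is positive, continuous and slowly varying at infinity. Put $\Lambda(R)=\int_1^R\ell(r)^2r^{-1}dr$ and $\tau^2(\psi)=C_H(2\pi)^{-d}\int_{S^{d-1}}|\psi|^2$. As $R\to\infty$, the following hold.
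\begin{itemize}
\item[(a)] If $\theta=\beta$ and $\Lambda(R)\to\infty$, then $\Lambda(R)^{-1/2}A(S_Rf)\to\tau(\psi)W(L_\cdot(0))$ stably in $C([0,\infty))$.
\item[(b)] If $-\frac d2<\theta<\beta$, then $R^{\theta-\beta}\ell(R)^{-1}A(S_Rf)\to A(q)$ in $L^p(\Omega;C([0,T]))$ for all $p,T<\infty$, where $\widehat q(\xi)=|\xi|^\theta\psi(\xi/|\xi|)$.
\end{itemize}
\end{theorem}

If $\theta>\beta$, or if $\theta=\beta$ and $\Lambda$ is bounded, Theorem \ref{th1} applies. Taking for $f+\delta_0$ a rotationally invariant stable law, or a symmetric law in its domain of attraction, we settle for the fBm the cases left open in \cite[Remark 1.5]{HLX}.

Finally, for a multi-index $\alpha$ with $|\alpha|<\beta$ we have $\partial^\alpha\delta_0\in\cH$, and $\partial^\alpha L_t(0)=(-1)^{|\alpha|}A_t(\partial^\alpha\delta_0)$ is the derivative of the local time in the $L^p$ sense. We obtain an expansion that needs no vanishing moments.

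\begin{corollary}\label{cor}
Suppose $\int|f(x)|(1+|x|^\beta)\,dx<\infty$. Put $m_\alpha=\int x^\alpha f(x)\,dx$, $f_*=f-\sum_{|\alpha|<\beta}\frac{(-1)^{|\alpha|}m_\alpha}{\alpha!}\partial^\alpha\delta_0$ and
\[
Y_R(t)=R^\beta\Big(R^d\int_0^tf(RB(s))\,ds-\sum_{|\alpha|<\beta}\frac{m_\alpha}{\alpha!\,R^{|\alpha|}}\,\partial^\alpha L_t(0)\Big).
\]
If $\beta$ is not an integer, then $\sigma(f_*)<\infty$ and $Y_R\to\sigma(f_*)W(L_\cdot(0))$. If $\beta$ is an integer, then $(\log R)^{-1/2}Y_R\to\tau(\psi)W(L_\cdot(0))$, where $\psi(\xi)=\frac1{\beta!}\int(\xi\cdot x)^\beta f(x)\,dx$. In both cases the convergence is stable in $C([0,\infty))$.
\end{corollary}

We do not use the method of moments. As in \cite{JNNP}, we approximate the functional by a martingale and verify two conditions on its brackets, which go back to Rootz\'en \cite{Ro}. The Fourier variables are those of \cite{NX}, but only conditional moments of order one and two have to be computed. Higher moments follow by an argument of John--Nirenberg type, a device familiar in the study of equations with distributional drift (see \cite{Le}, and \cite{BLM} for related bounds). The main new points are the comparison of conditional variances in Proposition \ref{var}, which is uniform over bounded sets of $\cH$, and the localization argument that gives necessity.

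Section 2 collects some auxiliary facts, and Section 3 contains the Fourier estimates. Theorem \ref{th2} is proved in Section 4, Theorem \ref{th1} in Section 5, and the remaining results in Section 6. We write $c$ for positive constants that may differ at each occurrence. They may depend on $H$, $d$ and a time horizon $T$, but never on $n$ or $R$.

\section{Preliminaries}

We realize $B$ through the representation of Mandelbrot and Van Ness \cite{MV},
\[
B(t)=a_H\int_{-\infty}^t\big((t-s)^{H-\frac12}-(-s)_+^{H-\frac12}\big)\,dZ_s,
\]
where $Z=(Z^1,\dots,Z^d)$ is a two-sided Brownian motion. For $t\ge0$ let $\cF_t$ be the completed $\sigma$-field generated by $Z_s$, $s\le t$. We write $\E_t$, $\Var_t$ and $\Cov_t$ for conditioning on $\cF_t$. All martingales of this filtration have continuous versions, and $[M]$, $[M,N]$ denote their brackets. For $r\ge a\ge0$, the conditional law of $B(r)$ given $\cF_a$ is Gaussian with covariance matrix $\kappa(r-a)^{2H}I$, where $\kappa=a_H^2/(2H)$.

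The first lemma contains a conditional form of local nondeterminism. For $0\le a\le r$, $v\ge0$ and $\zeta,\eta\in\R^d$, set
\[
\varphi_a(r,v,\zeta,\eta)=\E_a\exp\big(i\zeta\cdot B(r)-i\eta\cdot(B(r+v)-B(r))\big).
\]

\begin{lemma}\label{lnd}
We have
\begin{equation}\label{lnd1}
|\varphi_a(r,v,\zeta,\eta)|\le\exp\big(-c|\zeta|^2(r-a)^{2H}-c|\eta|^2v^{2H}\big).
\end{equation}
Moreover, for fixed $r>a$, $y>0$ and $\zeta$,
\begin{equation}\label{lnd2}
\lim_{|\eta|\to\infty}\E\Big|\varphi_a\big(r,y|\eta|^{-\frac1H},\zeta,\eta\big)-e^{-y^{2H}/2}\,\E_ae^{i\zeta\cdot B(r)}\Big|=0 .
\end{equation}
\end{lemma}

\begin{proof}
Let $Y=\zeta\cdot B(r)$, $X=\eta\cdot(B(r+v)-B(r))$ and $\Theta=\Var_a(Y-X)$. Conditional covariances of these variables are deterministic, and $|\varphi_a|=e^{-\Theta/2}$. We have $\Theta\ge\Var_r(X)=\kappa|\eta|^2v^{2H}$, and therefore
\[
\kappa|\zeta|^2(r-a)^{2H}=\Var_a(Y)\le2\Theta+2|\eta|^2v^{2H}\le(2+2/\kappa)\Theta .
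\]
This proves (\ref{lnd1}). Now let $v=y|\eta|^{-1/H}$, so that $v\to0$ and $\E X^2=y^{2H}$. By the mean value theorem,
\[
\E(\E_aX)^2=a_H^2|\eta|^2\int_{r-a}^\infty\big((s+v)^{H-\frac12}-s^{H-\frac12}\big)^2ds\le c|\eta|^2v^2(r-a)^{2H-2}\to0 .
\]
Also $|\E XY|\le|\zeta||\eta|\,|(r+v)^{2H}-r^{2H}-v^{2H}|=O(v^{1-H}+v^H)$. Hence $\Var_a(X)\to y^{2H}$ and $\Cov_a(X,Y)\to0$. The limit (\ref{lnd2}) follows from the identity
\[
\varphi_a=\E_a[e^{iY}]\,\exp\big(-i\E_aX-\tfrac12\Var_a(X)+\Cov_a(X,Y)\big).
\]
\end{proof}

The next lemma is the classical energy inequality (see \cite[Chapter VI]{DM}).

\begin{lemma}\label{energy}
Let $V$ be a continuous, adapted, nondecreasing process on $[a,b]$ with $V_a=0$. Suppose that $\E_r(V_b-V_r)\le K$ a.s.\ for each $r\in[a,b]$, where $K$ is a constant. Then $\E_aV_b^m\le m!\,K^{m-1}\E_aV_b\le m!\,K^m$ for every integer $m\ge1$. In particular, $\E_ae^{\lambda V_b}\le2$ if $0\le\lambda K\le\frac12$.
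\end{lemma}

\begin{proof}
For $m\ge2$ we have $V_b^m=m(m-1)\int_a^b(V_b-V_r)V_r^{m-2}dV_r$. Replacing $V_b-V_r$ by its optional projection gives $\E_aV_b^m\le mK\,\E_aV_b^{m-1}$, and we iterate.
\end{proof}

We also need two standard properties of $\cH$.

\begin{lemma}\label{mult}
Let $\chi\in C_c^\infty(\R^d)$ be real and equal to $1$ near the origin, and put $\chi_R=\chi(\cdot/R)$. Multiplication by $\chi_R$ is bounded on $\cH$, uniformly in $R\ge1$, and $\chi_Rf\to f$ in $\cH$ as $R\to\infty$ for every $f\in\cH$. Moreover, the operator $J\chi J^{-1}-\chi$ is compact on $L^2(\R^d)$.
\end{lemma}

\begin{proof}
In Fourier variables, $J\chi J^{-1}$ has kernel $(2\pi)^{-d}\widehat\chi(\xi-\eta)\jb\eta^\nu\jb\xi^{-\nu}$. Since $\jb\eta\le2\jb\xi\jb{\xi-\eta}$, its norm is at most $c\int|\widehat\chi(\zeta)|\jb\zeta^\nu d\zeta$. This quantity stays bounded when $\chi$ is replaced by $\chi_R$, and the convergence follows from the density of $C_c^\infty$ in $\cH$. Distinguishing whether or not $|\xi-\eta|\le\jb\eta/2$, we find
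\[
\big|\jb\eta^\nu\jb\xi^{-\nu}-1\big|\le c\jb{\xi-\eta}^{\nu+1}\jb\eta^{-1}.
\]
So the part $|\eta|\le K$ of the kernel of $J\chi J^{-1}-\chi$ defines a Hilbert--Schmidt operator, and the remaining part defines an operator of norm $O(1/K)$.
\end{proof}

\section{Technical estimates}

Fix $T>0$. For $0<\delta\le T$ put $w_\delta(\xi)=(\delta^{-H}+|\xi|)^{-\nu}$. Then
\begin{equation}\label{w}
\int_0^\delta e^{-c|\xi|^2v^{2H}}dv\le c\,w_\delta(\xi)^2,\qquad w_\delta(\xi)\le c\jb\xi^{-\nu},\qquad\|w_\delta\|_{L^2}^2=c\,\delta^{1-Hd}.
\end{equation}
For nonnegative $h,k,w\in L^2(\R^d)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{schur}
\iint h(\eta+\zeta)h(\eta)\big(k(\zeta)^2+k(\zeta)w(\eta)\big)\,d\eta\,d\zeta\le\|h\|_{L^2}^2\|k\|_{L^2}\big(\|k\|_{L^2}+\|w\|_{L^2}\big).
\end{equation}
We write $A_{a,b}(f)=A_b(f)-A_a(f)$.

\begin{proposition}\label{cond}
For every real Schwartz function $f$ and $0\le a<b\le T$, almost surely,
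\begin{align}
|\E_aA_{a,b}(f)|&\le c\int|\widehat f(\xi)|\jb\xi^{-2\nu}d\xi,\label{m1}\\
\E_a\big[A_{a,b}(f)^2\big]&\le c\,\|f\|^2(b-a)^{1-Hd}.\label{m2}
\end{align}
\end{proposition}

\begin{proof}
The first bound follows from Fourier inversion, (\ref{lnd1}) with $\eta=0$, and (\ref{w}). For the second, Fourier inversion gives
\begin{equation}\label{four}
\E_a\big[A_{a,b}(f)^2\big]=\frac2{(2\pi)^{2d}}\iint\widehat f(\eta+\zeta)\overline{\widehat f(\eta)}\int_a^b\!\int_0^{b-r}\varphi_a(r,v,\zeta,\eta)\,dv\,dr\,d\eta\,d\zeta .
\end{equation}
Let $w=w_{b-a}$ and $h=|\widehat f|\,w$. By (\ref{lnd1}) and (\ref{w}), the expression (\ref{four}) is at most
\[
c\iint h(\eta+\zeta)h(\eta)\,\frac{w(\zeta)^2w(\eta)}{w(\eta+\zeta)}\,d\eta\,d\zeta .
\]
Since $1/w(\eta+\zeta)\le c/w(\eta)+c/w(\zeta)$, the fraction is at most $c(w(\zeta)^2+w(\zeta)w(\eta))$. Now (\ref{schur}) and (\ref{w}) give (\ref{m2}).
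\end{proof}

\begin{proposition}\label{tight}
For $p\ge2$, $0\le a<b\le T$ and every real Schwartz function $f$,
\begin{equation}\label{mp}
\|A_{a,b}(f)\|_{L^p(\Omega)}\le c_p\|f\|(b-a)^{\frac{1-Hd}2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $K=c\|f\|^2(b-a)^{1-Hd}$, and consider the martingale $N_r=\E_rA_{a,b}(f)-\E_aA_{a,b}(f)$ on $[a,b]$. By (\ref{m2}), $\E_r([N]_b-[N]_r)=\Var_r(A_{r,b}(f))\le K$. Lemma \ref{energy} and the Burkholder--Davis--Gundy inequality give $\|N_b\|_{L^p(\Omega)}\le c_pK^{1/2}$. Finally, $|A_{a,b}(f)-N_b|=|\E_aA_{a,b}(f)|\le K^{1/2}$.
\end{proof}

By Kolmogorov's criterion, $f\mapsto A(f)$ extends to a bounded linear map from $\cH$ into $L^p(\Omega;C([0,T]))$, for all $p,T<\infty$, and (\ref{mp}) holds for all $f\in\cH$. In particular, the laws of $A(f)$ are tight in $C([0,\infty))$ when $f$ ranges over a bounded subset of $\cH$.

Suppose that $f$ belongs to the $L^2$ Sobolev spaces of all orders. Then it can be approximated by Schwartz functions both uniformly and in $\cH$, so $A_t(f)$ is the ordinary integral $\int_0^tf(B(s))\,ds$. This applies to $f*\rho_\ep$, where $f\in\cH$ and $\rho_\ep$ is a smooth mollifier supported in $\{|x|\le\ep\}$. Note that $f*\rho_\ep\to f$ in $\cH$. Since $L_t$ is continuous with compact support, it follows that $A_t(\mu)=\int L_t\,d\mu$ for finite signed measures $\mu$. In particular the extension agrees with the ordinary integral for $f\in L^1$.

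The next proposition says that, at high frequencies, $A(f)$ has the same conditional variance as a martingale with bracket $C_HA\big((Jf)^2\big)$.

\begin{proposition}\label{var}
Let $f_n$ be real Schwartz functions, bounded in $\cH$, with $\widehat f_n=0$ on $\{|\xi|<K_n\}$, where $K_n\to\infty$. Put $g_n=Jf_n$. Then, for $0\le a<b\le T$,
\[
\lim_{n\to\infty}\E\,\Big|\E_a\big[A_{a,b}(f_n)^2\big]-C_H\,\E_aA_{a,b}(g_n^2)\Big|=0 .
\]
\end{proposition}

\begin{proof}
By (\ref{four}) and Fourier inversion for $g_n$, the difference equals
\[
\frac1{(2\pi)^{2d}}\iint\widehat g_n(\eta+\zeta)\overline{\widehat g_n(\eta)}\,Q(\zeta,\eta)\,d\eta\,d\zeta,
\]
where
\[
Q(\zeta,\eta)=\int_a^b\Big(2\jb{\eta+\zeta}^\nu\jb\eta^\nu\int_0^{b-r}\varphi_a(r,v,\zeta,\eta)\,dv-C_H\,\E_ae^{i\zeta\cdot B(r)}\Big)dr .
\]
We split the integral at $|\zeta|=K$, for a fixed $K>1$.

\noindent\textit{Step 1.} From (\ref{lnd1}), (\ref{w}) and $\jb{\eta+\zeta}^\nu\le c(\jb\eta^\nu+\jb\zeta^\nu)$ we get
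\begin{equation}\label{Q}
|Q(\zeta,\eta)|\le c\big(\jb\zeta^{-2\nu}+\jb\zeta^{-\nu}\jb\eta^{-\nu}\big).
\end{equation}
Apply (\ref{schur}) with $h=|\widehat g_n|$, $k(\zeta)=\jb\zeta^{-\nu}{\bf 1}_{\{|\zeta|>K\}}$ and $w(\eta)=\jb\eta^{-\nu}$. It shows that the region $|\zeta|>K$ contributes at most $cK^{-\beta}$, uniformly in $n$.

\noindent\textit{Step 2.} Fix $\zeta$ and substitute $v=y|\eta|^{-2\nu}$ in $Q$. As $|\eta|\to\infty$, the factor $\jb{\eta+\zeta}^\nu\jb\eta^\nu|\eta|^{-2\nu}$ tends to $1$, and the range of $y$ increases to $(0,\infty)$ for each $r<b$. By (\ref{lnd1}) the integrand is dominated by $e^{-cy^{2H}}$. So (\ref{lnd2}) and the definition of $C_H$ give $\E|Q(\zeta,\eta)|\to0$. By the Cauchy--Schwarz inequality in $\eta$, the region $|\zeta|\le K$ contributes, in $L^1(\Omega)$, at most
\[
c\int_{|\zeta|\le K}\ \sup_{|\eta|\ge K_n}\E|Q(\zeta,\eta)|\,d\zeta .
\]
This tends to $0$ by (\ref{Q}) and dominated convergence. Letting $n\to\infty$ and then $K\to\infty$ completes the proof.
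\end{proof}

\section{Proof of Theorem \ref{th2}}

Since $A(f_n)=A(f)+A(f_n-f)$ and the convergence to be proved is stable, we may assume $f=0$. Weakly convergent sequences are bounded, so tightness follows from Proposition \ref{tight}. It remains to prove the stable convergence of the finite dimensional distributions on a fixed interval $[0,T]$.

We first remove the low frequencies. Let $\Pi_K$ be the Fourier multiplier ${\bf 1}_{\{|\xi|\le K\}}$. For fixed $K$, the numbers $\Pi_Kf_n(x)$ and $J\Pi_Kf_n(x)$ are values at $f_n$ of linear functionals on $\cH$ whose norms do not depend on $x$. Hence they tend to $0$ pointwise and boundedly. Consequently $\sup_{t\le T}|A_t(\Pi_Kf_n)|\to0$ in probability and $J\Pi_Kf_n\to0$ in $L^2_{\rm loc}$. By a diagonal argument, both limits persist for $K=K_n\ge1$ tending to infinity slowly enough. We replace $f_n$ by $f_n-\Pi_{K_n}f_n$, and then by a Schwartz function at distance at most $1/n$ from it in $\cH$ whose Fourier transform vanishes on $\{|\xi|<K_n\}$. These changes affect neither $\mu$ nor the limit. So we may assume that $f_n$ is as in Proposition \ref{var}.

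Put $\ep_n=K_n^{-\beta}$ and
\[
M^n_t=\E_tA_T(f_n)-\E_0A_T(f_n),\qquad V^n_t=C_HA_t(g_n^2),\qquad 0\le t\le T.
\]
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eps}
\int|\widehat f_n(\xi)|\jb\xi^{-2\nu}d\xi\le c\,\ep_n .
\end{equation}
Since $M^n_t-A_t(f_n)=\E_tA_{t,T}(f_n)-\E_0A_{0,T}(f_n)$, the bound (\ref{m1}) yields
\begin{equation}\label{close}
\sup_{t\le T}|M^n_t-A_t(f_n)|\le c\,\ep_n\quad\text{a.s.}
\end{equation}
Together with (\ref{m2}), this gives, for $0\le a<b\le T$,
\begin{equation}\label{br}
\Big|\E_a\big([M^n]_b-[M^n]_a\big)-\E_a\big[A_{a,b}(f_n)^2\big]\Big|\le c\,\ep_n .
\end{equation}
The conditional density of $B(r)$ given $\cF_a$ is at most $c(r-a)^{-Hd}$, and $g_n$ is bounded in $L^2$. Hence the increasing process $U^n=[M^n]+V^n$ satisfies
\begin{equation}\label{U}
\E_a(U^n_b-U^n_a)\le c\big((b-a)^{1-Hd}+\ep_n\big).
\end{equation}

\begin{proposition}\label{brackets}
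For $t\le T$ and $k=1,\dots,d$, we have $[M^n]_t\to C_HA_t(\mu)$ and $[M^n,Z^k]_t\to0$ in probability.
\end{proposition}

\begin{proof}
Let $t_j=jt/m$ and $\Delta_j\Phi=\Phi_{t_j}-\Phi_{t_{j-1}}$, $j=1,\dots,m$. For an adapted square integrable process $\Phi$ with $\Phi_0=0$, the orthogonality of martingale differences gives
\begin{equation}\label{doob}
\E|\Phi_t|\le\sum_{j=1}^m\E\big|\E_{t_{j-1}}\Delta_j\Phi\big|+\Big(\sum_{j=1}^m\E(\Delta_j\Phi)^2\Big)^{1/2}.
\end{equation}

\noindent\textit{Step 1.} Take $\Phi=[M^n]-V^n$. For fixed $m$, the first sum in (\ref{doob}) tends to $0$, by (\ref{br}) and Proposition \ref{var}. By Lemma \ref{energy} and (\ref{U}),
\[
\sum_j\E(\Delta_j\Phi)^2\le\sum_j\E(\Delta_jU^n)^2\le c(m^{Hd-1}+\ep_n)\,\E U^n_t\le c(m^{Hd-1}+\ep_n).
\]
Letting $n\to\infty$ and then $m\to\infty$, we get $\E|[M^n]_t-V^n_t|\to0$. Since $L_t$ is continuous with compact support, $V^n_t=C_H\int L_t(x)g_n(x)^2dx\to C_HA_t(\mu)$ almost surely.

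\noindent\textit{Step 2.} Take $\Phi=[M^n,Z^k]$. The Kunita--Watanabe inequality gives $(\Delta_j\Phi)^2\le\frac tm\Delta_j[M^n]$, so the second sum in (\ref{doob}) is at most $c/m$. For $a\le r\le b$, Gaussian integration by parts gives
\[
\big|\E_a\big[e^{i\xi\cdot B(r)}(Z^k_b-Z^k_a)\big]\big|\le c|\xi|(r-a)^He^{-\frac\kappa2|\xi|^2(r-a)^{2H}}\le c\,e^{-\frac\kappa4|\xi|^2(r-a)^{2H}} .
\]
By Fourier inversion, (\ref{w}) and (\ref{eps}), it follows that $|\E_a[A_{a,b}(f_n)(Z^k_b-Z^k_a)]|\le c\,\ep_n$. Then, by (\ref{close}),
\[
|\E_a(\Phi_b-\Phi_a)|=\big|\E_a\big[(M^n_b-M^n_a)(Z^k_b-Z^k_a)\big]\big|\le c\,\ep_n .
\]
So the first sum in (\ref{doob}) is at most $cm\ep_n$, and we conclude as in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Let $\lambda$ be a real step function on $[0,T]$, and set
\[
X_n=\int_0^T\lambda\,dM^n,\qquad\Sigma_n=\int_0^T\lambda^2\,d[M^n],\qquad\Sigma=C_H\int_0^T\lambda(t)^2\,dA_t(\mu).
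\]
In view of (\ref{close}), it suffices to show that
\begin{equation}\label{goal}
\E\big[Ge^{iX_n}\big]\to\E\big[Ge^{-\Sigma/2}\big]
\end{equation}
for every bounded $G$. We may take $G$ to be $\cF_T$-measurable. By Proposition \ref{brackets}, $\Sigma_n\to\Sigma$ in probability.

Given $p>0$, divide $[0,T]$ into $m$ equal intervals, with $m$ large. By (\ref{U}), Lemma \ref{energy} and successive conditioning, $\E e^{p[M^n]_T}\le2^m$ for all large $n$. Hence ${\cal E}_n=\exp(iX_n+\Sigma_n/2)$ is bounded in each $L^p(\Omega)$ for large $n$.

We claim that ${\cal E}_n\to1$ weakly in $L^2(\cF_T)$. It is enough to test against the total family of variables $G'=G_0\exp(i\int_0^T\vartheta\cdot dZ)$, where $G_0$ is bounded and $\cF_0$-measurable and $\vartheta$ is an $\R^d$-valued step function. Let $N=\int\lambda\,dM^n+\int\vartheta\cdot dZ$. Since $[N]_T\le2\Sigma_n+2\int_0^T|\vartheta|^2dt$, the local martingale $\exp(iN+[N]/2)$ is a martingale for large $n$. Therefore
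\[
\E\big[G'{\cal E}_ne^{\Gamma_n}\big]=e^{-\frac12\int_0^T|\vartheta|^2dt}\,\E G_0=\E G',\qquad\text{where}\quad\Gamma_n=\sum_{k=1}^d\int_0^T\lambda\vartheta^k\,d[M^n,Z^k].
\]
Here $\Gamma_n\to0$ in probability by Proposition \ref{brackets}, and $|\Gamma_n|\le\Sigma_n+\int_0^T|\vartheta|^2dt$. By uniform integrability $\E[G'{\cal E}_n]\to\E G'$, which proves the claim.

Finally, $Ge^{iX_n}={\cal E}_n\,Ge^{-\Sigma_n/2}$, and $Ge^{-\Sigma_n/2}\to Ge^{-\Sigma/2}$ strongly in $L^2$. This gives (\ref{goal}).
\end{proof}

\section{Proof of Theorem \ref{th1}}

We have $\widehat{S_Rf}(\xi)=R^\beta\widehat f(\xi/R)$, and hence
\begin{equation}\label{norm}
\|S_Rf\|^2=\frac1{(2\pi)^d}\int|\widehat f(\xi)|^2(R^{-2}+|\xi|^2)^{-\nu}d\xi .
\end{equation}
This quantity increases with $R$, tends to $\sigma^2(f)/C_H$, and is at most $R^{2\nu}\|f\|^2$. By self-similarity and the density of Schwartz functions in $\cH$,
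\begin{equation}\label{scale}
\big(n^{-H}B(n\,\cdot),F_n\big)\overset{\mathcal L}{=}\big(B,A(S_{n^H}f)\big).
\end{equation}
We treat sufficiency first, through a criterion that will be used again in Section 6.

\begin{lemma}\label{conc}
Let $f\in\cH$, $b_R>0$ and $\gamma_R(\xi)=b_R^{-1}\widehat f(\xi)(R^{-2}+|\xi|^2)^{-\nu/2}$. Suppose that there is $\tau\ge0$ such that, for every $\zeta\in\R^d$,
\begin{equation}\label{crit}
\lim_{R\to\infty}\frac{C_H}{(2\pi)^d}\int\gamma_R(\xi+\zeta/R)\overline{\gamma_R(\xi)}\,d\xi=\tau^2 .
\end{equation}
Then $b_R^{-1}A(S_Rf)\to\tau W(L_\cdot(0))$ stably in $C([0,\infty))$.
\end{lemma}

\begin{proof}
The function $g_R=b_R^{-1}JS_Rf$ has Fourier transform $R^{-d/2}\gamma_R(\xi/R)$. So (\ref{crit}) says that $C_H\int e^{-i\zeta\cdot x}g_R(x)^2dx\to\tau^2$ for all $\zeta$. By L\'evy's continuity theorem, $C_Hg_R^2\,dx\to\tau^2\delta_0$ weakly as finite measures. Thus $g_R$ is bounded in $L^2$ for large $R$, and tends to $0$ in $L^2$ outside every neighborhood of the origin. Hence $g_R\to0$ weakly in $L^2$, and Theorem \ref{th2} applies along any sequence $R\to\infty$.
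\end{proof}

\begin{proposition}\label{suff}
If $\sigma(f)<\infty$, then $A(S_Rf)\to\sigma(f)W(L_\cdot(0))$ stably in $C([0,\infty))$, with convergence of all moments of the finite dimensional distributions.
\end{proposition}

\begin{proof}
Take $b_R=1$. By dominated convergence, $\gamma_R\to\widehat f(\xi)|\xi|^{-\nu}$ in $L^2$. Since translations are continuous in $L^2$, (\ref{crit}) holds with $\tau=\sigma(f)$. The moments converge because of (\ref{mp}) and (\ref{norm}).
\end{proof}

For necessity we have to recover $f$ locally from its additive functional. Write $D(h)=A_2(h)-A_1(h)$. For an open ball $O$, let $\Omega_O$ be the event that $B(s)\in O$ for all $s\in[1,2]$.

\begin{lemma}\label{local}
A distribution $h\in\cH$ vanishes on $O$ if and only if $D(h)=0$ a.s.\ on $\Omega_O$.
\end{lemma}

\begin{proof}
Recall that $D(h)$ is the limit in $L^2(\Omega)$ of $\int_1^2h*\rho_\ep(B(s))\,ds$. Suppose that $h=0$ on $O$. On $\Omega_O$ the set $B([1,2])$ is a compact subset of $O$, so these integrals vanish for small $\ep$. Hence $D(h)=0$ a.s.\ on $\Omega_O$.

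For the converse we use two facts about Gaussian measures (see \cite[Chapters 2 and 3]{Bo}). First, smooth functions with compact support in $(0,\infty)$ belong to the Cameron--Martin space of $B$. So the laws of $B$ and $B+x$ on the time interval $[1,2]$ are equivalent, for every $x\in\R^d$. Second, the event $\Omega_\delta=\{\sup_{1\le s\le2}|B(s)|<\delta\}$ has positive probability for every $\delta>0$.

Suppose that ${\bf 1}_{\Omega_O}\int_1^2h*\rho_\ep(B(s))\,ds\to0$ in probability. By the equivalence of laws, the same holds with $B+x$ in place of $B$. That is, for each $x$, $D(h(\cdot+x))=0$ a.s.\ on $\Omega_{O-x}$. Let $\phi\in C_c^\infty(O)$, and let $\delta$ be smaller than the distance from the support of $\phi$ to $O^c$. Then $\Omega_\delta\subset\Omega_{O-x}$ for all $x$ in this support. The Bochner integral $u=\int\phi(x)h(\cdot+x)\,dx$ is a function in all the Sobolev spaces, and $u(0)=h(\phi)$. By the linearity and continuity of $D$,
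\[
{\bf 1}_{\Omega_\delta}\int_1^2u(B(s))\,ds=\int\phi(x)\,{\bf 1}_{\Omega_\delta}D(h(\cdot+x))\,dx=0\quad\text{a.s.}
\]
Since $u$ is continuous, $\delta$ is arbitrarily small and $P(\Omega_\delta)>0$, we get $u(0)=0$.
\end{proof}

\begin{proposition}\label{nec}
If $f\in\cH$ and the sequence $F_n(1)$ is tight, then $\sigma(f)<\infty$.
\end{proposition}

\begin{proof}
Assume on the contrary that $\sigma(f)=\infty$. Let $\varrho=2^H$ and $f_j=S_{\varrho^j}f$. By (\ref{scale}), $D(f_j)$ has the law of $2^{\frac{1-Hd}2}F_{2^{j+1}}(1)-F_{2^j}(1)$. So the sequence $D(f_j)$ is tight. Let $O=\{|x|<\varrho\}$, choose a real $\chi\in C_c^\infty(O)$ equal to $1$ on the unit ball, and put $N_j=\|\chi f_j\|$.

\noindent\textit{Step 1: choice of scales.} We have $\chi f_j=S_{\varrho^j}(\chi_{\varrho^j}f)$. For fixed $R$ and large $j$, (\ref{norm}) and Lemma \ref{mult} give
\[
N_j\ge\|S_R(\chi_{\varrho^j}f)\|\longrightarrow\|S_Rf\| .
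\]
Letting $R\to\infty$ shows that $N_j\to\infty$. On the other hand, $N_j\le c\|f_j\|\le c\,\varrho^{j\nu}\|f\|=c\,2^{j/2}\|f\|$. So $0<N_{j+1}\le2N_j$ for infinitely many $j$, and we keep only these indices. Define $h_j=\chi_\varrho f_j/N_j$. Since $\chi_\varrho=1$ on $O$ and $S_\varrho(\chi_\varrho f_j)=\chi f_{j+1}$, we have
\begin{equation}\label{hj}
\|\chi h_j\|=1,\qquad\|h_j\|\le\|S_\varrho h_j\|=N_{j+1}/N_j\le2 .
\end{equation}
Passing to a subsequence, we may assume that $h_j\to h$ weakly in $\cH$ and that $g_j=J(h_j-h)$ satisfies $g_j^2\,dx\to\mu$ vaguely.

\noindent\textit{Step 2: the limit vanishes on $O$.} The distributions $h_j$ and $f_j/N_j$ agree on $O$. By Lemma \ref{local}, ${\bf 1}_{\Omega_O}D(h_j)={\bf 1}_{\Omega_O}D(f_j)/N_j$, and this tends to $0$ in probability. Theorem \ref{th2} then gives, for every real $z$,
\[
P(\Omega_O)=\lim_j\E\big[{\bf 1}_{\Omega_O}e^{izD(h_j)}\big]=\E\Big[{\bf 1}_{\Omega_O}\exp\Big(izD(h)-\frac{C_H}2z^2D(\mu)\Big)\Big].
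\]
Since $D(\mu)\ge0$, this forces $D(h)=D(\mu)=0$ a.s.\ on $\Omega_O$. By Lemma \ref{local} again, both $h$ and $\mu$ vanish on $O$.

\noindent\textit{Step 3: contradiction.} As $\chi h=0$, we can write
\[
J(\chi h_j)=\chi g_j+(J\chi J^{-1}-\chi)g_j .
\]
The first term tends to $0$ in $L^2$, because $\int\chi^2g_j^2\,dx\to\int\chi^2d\mu=0$. So does the second, because $g_j\to0$ weakly and the operator is compact by Lemma \ref{mult}. Thus $\|\chi h_j\|\to0$, which contradicts (\ref{hj}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Proposition \ref{suff} and (\ref{scale}) show that (i) implies (iii), and they give the stated limit and the convergence of moments. Clearly (iii) implies (ii). By Proposition \ref{nec}, (ii) implies (i).
\end{proof}

\section{Proofs of Theorem \ref{th3} and Corollary \ref{cor}}

We use the following properties of slowly varying functions (see \cite[Sections 1.2 and 1.5]{BGT}).
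\begin{itemize}
\item As $r\to\infty$, $\ell(sr)/\ell(r)\to1$ uniformly for $s$ in compact subsets of $(0,\infty)$.
\item For each $\ep>0$, $\ell(sr)/\ell(r)\le2\max(s^\ep,s^{-\ep})$ when $r$ and $sr$ are large enough.
\item $\Lambda$ is slowly varying, $\ell(R)^2=o(\Lambda(R))$, and $\int_R^\infty r^{-2\nu-1}\ell(r)^2dr=O(R^{-2\nu}\ell(R)^2)$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{th3}]
(a) We verify (\ref{crit}) with $b_R=\Lambda(R)^{1/2}$. Fix $\zeta$ and a large $K$, and let ${\cal U}=\{K/R<|\xi|<1/K\}$. For large $R$,
\begin{align*}
\Lambda(R)\int_{{\cal U}^c}|\gamma_R|^2d\xi&\le cR^{2\nu}\int_{|\xi|\le K/R}|\xi|^{2\beta}\ell(1/|\xi|)^2d\xi+\int_{|\xi|\ge1/K}|\widehat f(\xi)|^2|\xi|^{-2\nu}d\xi\\
&\le c_K\big(\ell(R)^2+1\big).
\end{align*}
Hence $\int_{{\cal U}^c}|\gamma_R|^2d\xi\to0$. For $\xi\in{\cal U}$ we have $|\zeta/R|\le|\zeta||\xi|/K$ and $R^{-2}\le|\xi|^2/K^2$. So both $\gamma_R(\xi)$ and $\gamma_R(\xi+\zeta/R)$ have the form
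\[
\Lambda(R)^{-1/2}|\xi|^{-d/2}\ell(1/|\xi|)\big(\psi(\xi/|\xi|)+e\big),
\]
where the error $e$ tends to $0$ as $K\to\infty$, uniformly in $R$ and $\xi\in{\cal U}$. In polar coordinates, the radial integral over ${\cal U}$ is
\[
\frac1{\Lambda(R)}\int_{K/R}^{1/K}\ell(1/s)^2\,\frac{ds}s=\frac{\Lambda(R/K)-\Lambda(K)}{\Lambda(R)}\longrightarrow1 .
\]
In particular $\gamma_R$ is bounded in $L^2$, so by the Cauchy--Schwarz inequality the set ${\cal U}^c$ does not contribute to the limit in (\ref{crit}). Letting $R\to\infty$ and then $K\to\infty$, we obtain (\ref{crit}) with $\tau=\tau(\psi)$.

(b) It suffices to show that $q_R=R^{\theta-\beta}\ell(R)^{-1}S_Rf$ converges to $q$ in $\cH$. Its Fourier transform $R^\theta\ell(R)^{-1}\widehat f(\xi/R)$ converges to $\widehat q(\xi)$ for $\xi\ne0$. Choose $\ep>0$ with $-\frac d2<\theta-\ep$ and $\theta+\ep<\beta$. If $\delta>0$ is small and $R$ is large, then
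\[
|\widehat q_R(\xi)|\le c\max\big(|\xi|^{\theta-\ep},|\xi|^{\theta+\ep}\big)\qquad\text{for }|\xi|\le\delta R .
\]
The right hand side is square integrable against $\jb\xi^{-2\nu}d\xi$, so dominated convergence applies on this region. On its complement,
\[
\int_{|\xi|>\delta R}|\widehat q_R(\xi)|^2\jb\xi^{-2\nu}d\xi\le\frac{R^{2(\theta-\beta)}}{\ell(R)^2}\int_{|\xi|>\delta}|\widehat f(\xi)|^2|\xi|^{-2\nu}d\xi\longrightarrow0 .
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Since $S_R\partial^\alpha\delta_0=R^{\beta-|\alpha|}\partial^\alpha\delta_0$, we have $Y_R=A(S_Rf_*)$. Let $k$ be the largest integer smaller than $\beta$. Then
\[
\widehat{f_*}(\xi)=\int f(x)\Big(e^{-i\xi\cdot x}-\sum_{j=0}^k\frac{(-i\xi\cdot x)^j}{j!}\Big)dx,
\]
and the bracket is bounded by $c\min\big((|x||\xi|)^k,(|x||\xi|)^{k+1}\big)$.

If $\beta$ is not an integer, then $k<\beta<k+1$. Minkowski's inequality in $L^2(|\xi|^{-d-2\beta}d\xi)$ gives
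\[
\sigma(f_*)\le c\int|f(x)||x|^\beta dx<\infty,
\]
and Proposition \ref{suff} applies.

If $\beta=k+1$, dominated convergence gives $\widehat{f_*}(\xi)=(-i)^\beta\psi(\xi)+o(|\xi|^\beta)$ as $\xi\to0$. We conclude by Theorem \ref{th3}(a) with $\ell=1$.
\end{proof}

\end{document}
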